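\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\CL}{\mathcal L}
\newcommand{\sq}[1]{\langle #1\rangle}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem*{theX}{Theorem}
\newtheorem*{corX}{Corollary}
\theoremstyle{definition}
\newtheorem*{defX}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Minkowski summands of polytopes with few vertices]
{Minkowski summands of $d$-polytopes with fewer than $4d-4$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a polytope of dimension $d\ge 3$ with at most $4d-5$ vertices, we
compute the dimension of the cone of Minkowski summands from the face
lattice. In particular, the decomposability of such a polytope does not
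depend on its realization.
\\
It follows that the smallest conditionally decomposable $d$-polytopes have
exactly $4d-4$ vertices. This answers a question of Wang and Yost; the
previous lower bound was $3d-3$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
A convex polytope is called \emph{decomposable} if it is a Minkowski sum
$Q+R=\{q+r\mid q\in Q,\ r\in R\}$ of two polytopes that are not homothetic
to it (points count as homothetic copies). The classical criteria are
combinatorial. For instance, simplicial polytopes are indecomposable, and
simple polytopes other than simplices are decomposable, cf.\ \cite{Sh}.
Nevertheless, the face lattice does not always decide the matter.

\begin{defX}
A polytope is \emph{conditionally decomposable} if it is combinatorially
equivalent both to a decomposable and to an indecomposable polytope.
\end{defX}

The first examples, due to Meyer \cite{Me} and Kallay \cite{Ka}, are
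three-dimensional. By the work of Smilansky \cite{Sm}, the smallest ones in
that dimension have eight vertices.

\subsection{}
Let $c(d)$ be the least number of vertices of a conditionally decomposable
$d$-polytope. Wang and Yost \cite{WY1} proved
\[
3d-3\;\le\; c(d)\;\le\; 4d-4
\]
and asked whether the upper bound is sharp. They showed that it is sharp
among polytopes having a line segment as a summand. Up to a projective
transformation, every decomposable polytope with at most $3d-4$ vertices has
such a summand, and this gives their lower bound. That argument cannot go
further, as the product of simplices $\Delta_2\times\Delta_{d-2}$ shows.
In \cite{WY2}, they classify the decomposable polytopes with $2d+2$ or $2d+3$
vertices and point out that even the case of $4$-polytopes with $11$ vertices
is undecided. We answer the question in all dimensions.

\subsection{}
The Minkowski summands of the multiples of a polytope $P$ form a cone. Its
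coordinates are the dilation factors of the edges, and its equations come from
the $2$-faces. We denote its dimension by $\rho(P)$; thus $P$ is decomposable
if and only if $\rho(P)\ge2$.

We work with a homogeneous version of these equations, which is known from the
deformation theory of toric singularities, cf.\ \cite[Sect.~5]{AK}. A solution
assigns to every vertex of $P$ an affine line in $\R^{d+1}$ such that the lines
of adjacent vertices meet. No three of these lines lie in a plane. Hence, if
there are few vertices, the lines have to gather in a few large pencils, and
these pencils can be counted.

\subsection{}
The lines are introduced in Sect.~\ref{lines}, and Sect.~\ref{pencils} contains
the counting arguments. In Sect.~\ref{patterns} we define four patterns in the
face lattice and show that each of them forces decomposability. The simplest
one is a \emph{matching cut}, i.e.\ a partition of the vertices into two
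non-empty sets such that the edges between them are pairwise disjoint.
Sects.~\ref{three} and \ref{rest} show that the list is complete. This leads to
our main result, Theorem~\ref{main}.

\begin{theX}
Let $P$ be a polytope of dimension $d\ge3$ with at most $4d-5$ vertices.
Then $P$ is decomposable if and only if it has one of the four combinatorial
patterns of {\rm(\ref{pat-def})}. Moreover, $\rho(P)\le 3$, with equality if and
only if $P$ has at least two matching cuts. In particular, $\rho(P)$ depends
only on the face lattice.
\end{theX}

Wang and Yost construct conditionally decomposable $d$-polytopes with any number
$n\ge 4d-4$ of vertices \cite[Sect.~2]{WY1}. We include one with $n=4d-4$ in the
last section.

\begin{corX}
For $d\ge3$, a conditionally decomposable $d$-polytope with $n$ vertices exists
if and only if $n\ge 4d-4$. Thus $c(d)=4d-4$.
\end{corX}

\section{The space of line systems}\label{lines}

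\subsection{}\label{conv}
Let $P\subseteq\R^d$ be a $d$-polytope, $d\ge2$, with vertex set $V$, and let
$n:=|V|$. We identify faces with their vertex sets. The following standard facts
will be used freely, cf.\ \cite{Zi}.

The graph of $P$ is $d$-connected (Balinski's theorem), and its cycles are
generated by the boundaries of the $2$-faces. The faces containing a given
$k$-face form the face lattice of a $(d-k-1)$-polytope. In particular, each edge
lies in at least $d-1$ two-dimensional faces. A vertex is \emph{simple} if it
has exactly $d$ neighbors; then any $k$ of its edges span a $k$-face.

Put $W:=\R^{d+1}$ and $\hat v:=(v,1)$ for $v\in V$. For a face $F$, let
$\sq F\subseteq W$ be the linear span of the $\hat v$ with $v\in F$. It is the
intersection of the spans of the facets containing $F$, and
$\hat v\in\sq F$ implies $v\in F$. By convexity,
\begin{itemize}
\item any three of the vectors $\hat v$ are linearly independent,
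\item a three-dimensional subspace of $W$ contains $\sq e$ for at most two of the
edges $e$ at a given vertex, and
\item two distinct edges lie in at most one common $2$-face.
\end{itemize}

\subsection{}
Orient the edges $e$ of $P$, so that they become vectors $\vec e\in\R^d$. Let
$T(P)$ be the space of real tuples $(t_e)$ with
\[
\sum_{e\subseteq G}\pm\, t_e\,\vec e=0\qquad\text{for every $2$-face }G,
\]
where the signs orient the boundary of $G$ as a cycle. The non-negative tuples
in $T(P)$ correspond to the translation classes of Minkowski summands of
positive multiples of $P$, and the constant ones correspond to the homothetic
copies. This goes back to \cite{Sh}; see \cite[Lemma~2.3]{AK} for the present
form. Since $(1,\dots,1)\in T(P)$, we have $\rho(P)=\dim T(P)$.

\begin{defX}
A \emph{line system} of $P$ is a family $\ell=(\ell_v)_{v\in V}$ of affine lines
$\ell_v=w_v+\R\hat v\subseteq W$ such that $\ell_u$ and $\ell_v$ meet whenever
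$u$ and $v$ are adjacent. It is \emph{trivial} if all its lines have a common
point.
\end{defX}

The line systems form a linear subspace $\CL(P)$ of $\bigoplus_v W/\R\hat v$.
The trivial ones form a copy of $W$ inside $\CL(P)$; adding one of them
translates all lines by the same vector. The next lemma is the correspondence
used in \cite[Sect.~5]{AK}.

\begin{lemma}\label{dim}
$\dim \CL(P)/W=\rho(P)-1$. In particular, $P$ is decomposable if and only if it
has a non-trivial line system.
\end{lemma}

\begin{proof}
Choose the points $w_v$ in $\R^d\times\{0\}$. Then $\ell_u$ and $\ell_v$ meet if
and only if $w_u-w_v=t_{uv}(u-v)$ for some $t_{uv}\in\R$. This defines a linear
map $\CL(P)\to T(P)$ with kernel $\R^d$. It is surjective because the $2$-faces
generate all cycles. Hence $\dim\CL(P)=\rho(P)+d$.
\end{proof}

\subsection{}\label{build}
Most of our line systems will be built as follows. Let $V=\bigsqcup_iV_i$ be a
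partition with $|V_i|\ge2$, and let $p_i\in W$ be points such that
\[
p_i-p_j\in\sq e\qquad\text{for every edge $e$ between $V_i$ and $V_j$.}
\]
Then $\ell_v:=p_i+\R\hat v$ for $v\in V_i$ is a line system. It is trivial only if
all the $p_i$ coincide.

\section{The pencils}\label{pencils}

\subsection{}\label{pen-def}
In this section we fix a non-trivial line system $\ell$ of $P$.

\begin{defX}
A \emph{pencil} is a set of the form $\{v\in V\mid p\in\ell_v\}$ having at least
two elements. The point $p\in W$ is its \emph{apex}.
\end{defX}

Two pencils share at most one vertex, each edge lies in exactly one pencil, and
$V$ is not a pencil.

If $F$ is a face, then its graph is connected, so the lines $\ell_v$ with
$v\in F$ lie in a single translate of $\sq F$. After a translation, they form a
line system of $F$. It is non-trivial unless $F$ lies in a pencil, and its
pencils are those intersections of $F$ with pencils of $\ell$ that have at least
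two elements. In this way, the results below apply to faces, too.

The first lemma is a version of known criteria, cf.\ \cite{Ka} for (1),
\cite{Mc,PY} for (2), and \cite[Theorem~1]{WY2} for a statement close to (3).

\begin{lemma}\label{basic}
Let $A$ be a pencil.
\begin{enumerate}
\item If $w\notin A$, then $\ell_w$ meets at most one of the lines $\ell_v$,
$v\in A$. In particular, $w$ has at most one neighbor in $A$, and every clique of
the graph lies in a pencil.
\item Some facet of $P$ is disjoint from $A$.
\item If $F$ is the only such facet, then each vertex of $F$ has exactly one
neighbor outside $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The line $\ell_w$ misses the apex. If it met two lines of $A$, then the
three lines would lie in a plane, and their directions would be linearly
dependent.

(2) For each facet $F$, choose a linear form $\varphi_F$ with kernel $\sq F$. It
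takes one and the same value $h_F$ on all the $\ell_v$ with $v\in F$, and
\begin{equation}\label{support}
\ell_v=\{w\in W\mid \varphi_F(w)=h_F\text{ for all facets }F\ni v\}.
\end{equation}
We may assume that the apex of $A$ is $0$. Then $h_F=0$ whenever $F$ meets $A$.
Since $\ell$ is non-trivial, some $h_F$ is different from zero.

(3) Now $h_F\neq0$, and $h_G=0$ for all other facets $G$. Let $v\in F$ and
$w\in\ell_v$; then $w\notin\R\hat v$. If $e$ is an edge at $v$ that leaves $F$,
then $w\in\sq G$ for all facets $G\supseteq e$. Hence $\sq e=\R\hat v+\R w$, and
this determines $e$.
\end{proof}

\begin{lemma}\label{count}
Let $\delta\ge1$, and let $U\subseteq V$ be a non-empty set each of whose vertices
has at least $\delta$ neighbors in $U$.
\begin{enumerate}
\item If $B$ is a pencil and $b:=|B\cap U|$, then $|U|\ge b\,(\delta+2-b)$. In
case of equality, $B\cap U$ is a clique, and each of its vertices has exactly
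$\delta+1-b$ neighbors in $U\setminus B$.
\item If $|U|<2\delta$, then $U$ lies in a pencil.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each vertex of $B\cap U$ has at least $\delta+1-b$ neighbors in
$U\setminus B$. By Lemma~\ref{basic}(1), all these neighbors are distinct.

(2) Let $B$ contain an edge of $U$. Since $b(\delta+2-b)\ge2\delta$ for
$2\le b\le\delta$, we have $b\ge\delta+1$. A vertex of $U\setminus B$ would have at
least $\delta-1$ neighbors in $U\setminus B$, leading to $|U|\ge2\delta+1$.
\end{proof}

\begin{lemma}\label{vertex}
Let $B_1,\dots,B_r$ be distinct pencils containing a vertex $v$, and put
$k_i:=|B_i|-1$. Then
\[
n\;\ge\;1+\frac12\sum_{i=1}^r k_i\,(d+2-k_i).
\]
\end{lemma}

\begin{proof}
The union $Z$ of the $B_i$ has $1+\sum_i k_i$ elements. Each
$u\in B_i\setminus\{v\}$ has at least $d-k_i$ neighbors $w\notin B_i$. For such a
$w$, Lemma~\ref{basic}(1) shows that $\ell_w$ misses $\ell_v$. In particular,
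$w\notin Z$. Moreover, $\ell_u$ meets the two skew lines $\ell_v$ and $\ell_w$, so
it lies in their affine hull. Thus $\hat u$ and $\hat w$ lie in a
three-dimensional subspace that depends only on $v$ and $w$. By (\ref{conv}), each
$w$ arises from at most two vertices $u$. We obtain
$n-|Z|\ge\frac12\sum_i k_i(d-k_i)$.
\end{proof}

\begin{lemma}\label{outside}
Let $G$ be a facet and $s:=|V\setminus G|$. If $s\le d-1$, then each vertex
$x\notin G$ has at least $d+1-s$ neighbors in $G$, and one pencil contains $x$
together with all its neighbors in $G$. In any case, $s\ge d+2-a$, where $a$ is the
largest size of a pencil.
\end{lemma}

\begin{proof}
Assume $s\le d-1$. Then $x$ has at most $s-1\le d-2$ neighbors outside $G$. By
Balinski's theorem, the remaining neighbors induce a connected subgraph of the
vertex figure at $x$. If two of them, $v$ and $v'$, are adjacent there, then the
edges $xv$ and $xv'$ lie in a $2$-face. This polygon meets $G$ in a proper face
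containing $v$ and $v'$, so it is a triangle. Hence $xv$ and $xv'$ lie in the same
pencil. This proves the first claim and gives $a\ge d+2-s$. For $s\ge d$, that
inequality follows from $a\ge2$.
\end{proof}

\section{The four patterns}\label{patterns}

\subsection{}\label{pat-def}
From here to the end of Sect.~\ref{dimension}, we assume
\[
d\ge3\qquad\text{and}\qquad n\le4d-5.
\]
A set of edges is a \emph{matching} if they are pairwise disjoint, and a
\emph{star} if they have a common vertex.

Given a partition $V=V_0\sqcup V_1\sqcup V_2$, let $M_{ij}$ be the set of edges
between $V_i$ and $V_j$; these are the \emph{cross edges}. For each $2$-face, the
numbers of its edges in $M_{01}$, $M_{02}$, and $M_{12}$ have the same parity. We
call the face \emph{odd} if these numbers are odd. An odd face meets all three
parts. Within a $3$-face, every edge lies in exactly two $2$-faces. Therefore,
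\begin{equation}\label{even}
\text{each $3$-face contains an even number of odd $2$-faces.}
\end{equation}
(For $d=3$, we count $P$ as a $3$-face.)

\begin{defX}
We consider the following four patterns.
\begin{enumerate}
\item[(a)] A \emph{matching cut} is an unordered partition of $V$ into two
non-empty sets such that the edges between them form a matching.
\item[(b)] A \emph{Shephard facet} is a facet $F$ with $|V\setminus F|\ge2$ such
that each vertex of $F$ has exactly one neighbor outside $F$.
\item[(c)] A \emph{trisection} is a partition $V=V_0\sqcup V_1\sqcup V_2$ with
$|V_i|\ge d-1$ such that
\begin{enumerate}
\item[(i)] two of the $M_{ij}$ are matchings, and the third is a matching or a
star,
\item[(ii)] each cross edge lies in at most one $2$-face that meets all three
parts, and
\item[(iii)] there is an odd $2$-face.
\end{enumerate}
\item[(d)] For $d\ge4$, a \emph{grid} is a bijection between $V$ and the cells of a
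board with $4$ rows and $d-1$ columns from which one cell has been removed. We
require that two vertices be adjacent if and only if they share a row or a
column, and that any four vertices at the corners of a rectangle form a $2$-face.
\end{enumerate}
\end{defX}

All four notions depend only on the face lattice.

\begin{proposition}\label{suff}
If $P$ has one of these patterns, then it is decomposable. If it has a grid, then
$\rho(P)=2$.
\end{proposition}

Case (b) is due to Shephard \cite{Sh}. For cuts that come from a segment summand
in some realization, case (a) is contained in \cite[Sect.~3]{WY1}. We prove all
cases in the remainder of this section.

\subsection{}\label{conc-def}
A set $M$ of edges is \emph{concurrent} if there is a vector $c\ne0$, called a
\emph{center}, with $c\in\sq e$ for all $e\in M$. This means that the projective
lines spanned by the edges have a common point. If $|M|\ge2$, then the center is
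unique up to a scalar.

If two edges of a concurrent set share a vertex $v$, then $c\in\R\hat v$, and so
all its edges contain $v$. Thus, a concurrent set is a matching or a star.

\begin{lemma}\label{conc}
Let $M$ be a non-empty set of edges, each of which lies in at least $\delta$
two-dimensional faces that contain another edge of $M$. If $|M|<2\delta$, then $M$
is concurrent.
\end{lemma}

\begin{proof}
Let $c$ be a center of two edges of $M$ that lie in a common $2$-face. Put
$N:=\{e\in M\mid c\in\sq e\}$ and $b:=|N|\ge2$. An edge $f\in M\setminus N$ lies in
at most one $2$-face containing an edge of $N$, because such a face spans
$\sq f+\R c$.

Each $e\in N$ lies in at least $\delta+1-b$ two-dimensional faces that contain an
edge of $M\setminus N$ but no other edge of $N$. These faces are distinct for
distinct $e$, and no two of them share an edge of $M\setminus N$. Hence
$|M|\ge b(\delta+2-b)$, which forces $b\ge\delta+1$.

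If there were an $f\in M\setminus N$, then at least $\delta-1$ of its $2$-faces
would contain further edges of $M\setminus N$, all different. This would give
$|M|\ge2\delta+1$.
\end{proof}

\subsection{}\label{suff-a}
Let $V=X\sqcup Y$ be a matching cut. Both sides have at least $d$ vertices. The set
$M$ of edges between them has at most $2d-3$ elements, and each $2$-face contains
an even number of them. By Lemma~\ref{conc} with $\delta=d-1$, it has a center $c$.
Now (\ref{build}), applied to the points $0$ and $c$, gives a non-trivial line
system.

\subsection{}
Let $F$ be a Shephard facet. For $v\in F$, let $x$ be its neighbor outside $F$, and
put $w_v:=\hat x/\varphi_F(\hat x)$. For $v\notin F$, put $w_v:=0$. We claim that
the lines $\ell_v=w_v+\R\hat v$ form a line system. Only the edges $e=uv$ inside $F$
need to be checked. Choose a $2$-face $G\supseteq e$ that is not contained in $F$. It
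contains the outside neighbors of $u$ and $v$, hence
$w_u-w_v\in\sq G\cap\sq F=\sq e$.

The lines of two vertices outside $F$ meet only in $0$, and $0\notin\ell_v$ for
$v\in F$. So the system is non-trivial.

\subsection{}
Assume that $P$ has a trisection. We first show that each $M_{ij}$ is concurrent.
This is clear for a star, so let $M_{01}$, say, be a matching. Then
\[
|M_{01}|\;\le\;\frac{n-|V_2|}2\;\le\;\frac{3d-4}2.
\]
By (ii), each of its edges lies in at least $d-2$ two-dimensional faces that miss
$V_2$, and each of these contains another edge of $M_{01}$. Lemma~\ref{conc} applies
with $\delta=d-2$ unless $(d,|M_{01}|)$ is $(3,2)$ or $(4,4)$. In the first case,
the two edges lie in a common $2$-face, so they are concurrent.

In the second case, $|V_2|=3$. One of $M_{02}$, $M_{12}$ is a matching and thus has at
most three edges. By (ii), there are at most three odd faces. Since a $2$-face with
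exactly one edge in $M_{01}$ is odd, some $e\in M_{01}$ lies in no such face. Hence
$e$ is joined to the other edges $e_1,e_2,e_3$ of $M_{01}$ by three distinct
$2$-faces $G_1,G_2,G_3$. Each $e_i$ also shares a $2$-face with some other $e_j$, and
then
\[
0\;\neq\;\sq{e_i}\cap\sq{e_j}\;\subseteq\;\sq{G_i}\cap\sq{G_j}\;=\;\sq e.
\]
So each of the three one-dimensional spaces $\sq e\cap\sq{e_i}$ equals another one.
Therefore they all coincide, and $M_{01}$ is concurrent.

Let $c_{ij}$ be a center of $M_{ij}$. By (iii) and \eqref{even}, there are two
distinct odd faces $G$ and $G'$. The three centers lie in $\sq G\cap\sq{G'}$, which
has dimension at most two. Thus there is a non-trivial relation
$\alpha c_{01}+\beta c_{12}=\gamma c_{02}$. We apply (\ref{build}) to $p_0=0$,
$p_1=\alpha c_{01}$, and $p_2=\gamma c_{02}$.

\subsection{}
Finally, assume that $P$ has a grid with rows $V_0,\dots,V_3$, where $V_3$ is the short
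one. Any two of the $m\ge2$ edges between $V_i$ and $V_j$ lie in a quadrilateral
$2$-face. Hence these edges have a center $c_{ij}$; for $m\ge3$, use Lemma~\ref{conc}
with $\delta=m-1$.

Choose two full columns $(x_0,\dots,x_3)$ and $(y_0,\dots,y_3)$. For the same reason,
the four edges $x_iy_i$ have a center $o=\lambda_i\hat x_i-\mu_i\hat y_i$. The points
$p_i:=\lambda_i\hat x_i$ satisfy
\[
p_i-p_j\;=\;\mu_i\hat y_i-\mu_j\hat y_j\;\in\;\sq{x_ix_j}\cap\sq{y_iy_j}\;=\;\R c_{ij}.
\]
We have $p_0\ne p_1$, since otherwise $\lambda_0=\lambda_1=0$, and $o$ would be a multiple
of both $\hat y_0$ and $\hat y_1$. So (\ref{build}) shows $\rho(P)\ge2$.

Conversely, the rows are cliques. In every line system, the lines of $V_i$ therefore pass
through a common point $p_i$, and $p_0-p_1\in\R c_{01}$. Each vertex of $V_2\cup V_3$ has
two neighbors in $V_0\cup V_1$. By Lemma~\ref{basic}(1), the system is trivial if
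$p_0=p_1$. Hence $\rho(P)\le2$, and Proposition~\ref{suff} is proved.

\section{Coverings by three pencils}\label{three}

Now we start from a non-trivial line system and look for one of the patterns.

\begin{proposition}\label{cover}
{\rm(1)} If $V$ is the union of two pencils, then they are disjoint and form a matching
cut.
\\
{\rm(2)} If $V$ is the union of three pencils, then $P$ has a matching cut or a
trisection.
\end{proposition}

\begin{proof}
(1) Let $V=A\cup B$, and suppose $v\in A\cap B$. For $w\in B\setminus\{v\}$, the line
$\ell_w$ meets $\ell_v$. By Lemma~\ref{basic}(1), $w$ has no neighbor in
$A\setminus\{v\}$. So removing $v$ disconnects the graph, which is impossible. Thus $A$
and $B$ are disjoint, and the same lemma shows that they form a matching cut.

(2) Let $V=A_0\cup A_1\cup A_2$ with apexes $p_0,p_1,p_2$, and assume that $P$ has no
matching cut.

\emph{Step 1: The partition.}
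By (1), the sets $U_i:=V\setminus(A_j\cup A_k)$ with $\{i,j,k\}=\{0,1,2\}$ are non-empty.
Each vertex of $U_i$ has at least $d-2$ neighbors in $U_i$, hence $|U_i|\ge d-1$. Among
the partitions $V=V_0\sqcup V_1\sqcup V_2$ with $V_i\subseteq A_i$, choose one with the
fewest cross edges. Note that $U_i\subseteq V_i$, and that $c_{ij}:=p_i-p_j$ is a center
of $M_{ij}$.

Every vertex has a neighbor in its own part. Otherwise it would have two neighbors in
another part $V_j$, so it would belong to $A_j$, and moving it to $V_j$ would reduce the
number of cross edges.

\emph{Step 2: For each non-empty concurrent set $M$ of cross edges, some $2$-face contains
an odd number of edges of $M$.}
If not, then $M$ meets every cycle in an even number of edges. So it is the set of all
edges between the two sides of a partition of $V$. By assumption, $M$ is not a matching.
By (\ref{conc-def}), it is a star at some vertex $v$. Since the graph remains connected
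after removing $v$, one side of the partition is $\{v\}$. Then all edges at $v$ are cross
edges, contrary to Step~1.

Applied to a non-empty $M_{ij}$, this proves condition (iii). It also shows that
$M_{01}\cup M_{02}$ is not concurrent. Hence the $p_i$ are not collinear, and any two of
$c_{01},c_{02},c_{12}$ span the same two-dimensional space $\Lambda$.

\emph{Step 3: Condition {\rm(ii)}.}
A $2$-face $G$ meeting all three parts contains edges from at least two of the $M_{ij}$.
Hence $\Lambda\subseteq\sq G$. Suppose that a cross edge, say $e\in M_{01}$, lies in two
such faces. Then $\sq e=\Lambda$, and so every odd face contains $e$.

By \eqref{even}, if two $2$-faces through $e$ lie in a common $3$-face and one of them is
odd, then so is the other. The $2$-faces and $3$-faces through $e$ are the vertices and
edges of a connected graph, and an odd face exists. Thus the odd faces are exactly the
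$2$-faces containing $e$. It follows that $M_{02}\cup\{e\}$ has an even number of edges in
every $2$-face. Since this set has the center $c_{02}$, we contradict Step~2.

\emph{Step 4: Condition {\rm(i)}.}
If $M_{ij}$ is not a matching, then it is a star at a vertex $v\in V_i\cup V_j$ with
$c_{ij}\in\R\hat v$. So $\ell_v$ contains both $p_i$ and $p_j$, i.e.\ $v\in A_i\cap A_j$.
If this happened twice, say for $M_{01}$ and $M_{02}$, then removing the two vertices would
separate $U_0$ from $U_1$. This contradicts Balinski's theorem.
\end{proof}

\section{The remaining case}\label{rest}

\begin{proposition}\label{grid}
Assume that $P$ has a non-trivial line system such that $V$ is not a union of three or
fewer pencils, and such that every pencil is disjoint from at least two facets. Then
$d\ge 4$, and $P$ has a grid.
\end{proposition}

We prove this in (\ref{rest-1})--(\ref{rest-5}).

\subsection{}\label{rest-1}
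Let $A$ be a pencil of the largest size $a$, and let $F_1,F_2$ be distinct facets disjoint
from $A$. Denote by $b_i$ the maximum of $|B\cap F_i|$ over all pencils $B$. We may assume
that $b:=b_1\ge b_2$, hence $a\ge b\ge b_2\ge2$.

Suppose $b\ge d$. Then two pencils cover at least $2d$ vertices. At most $2d-5$ vertices
remain, and each of them has at least $d-2$ neighbors among the remaining ones. By
Lemma~\ref{count}(2), they lie in a third pencil, which is excluded.

So $b\le d-1$, and neither facet lies in a pencil. We apply Lemmas~\ref{count}(1) and
\ref{outside} to the $(d-1)$-polytopes $F_1$ and $F_2$. Since $F_1\cap F_2$ is contained in a
facet of $F_2$, we obtain
\begin{equation}\label{key}
\begin{gathered}
n\;\ge\; a+|F_1|+|F_2\setminus F_1|,\\
|F_1|\ge b\,(d+1-b),\qquad |F_2\setminus F_1|\ge d+1-b_2.
\end{gathered}
\end{equation}

\subsection{}
Suppose $b=2$. Then each vertex of $F_1$ lies in at least $d-1$ pencils of the restricted
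line system, all of size two. Lemma~\ref{vertex} gives $|F_1|\ge1+\binom d2$. Therefore
\[
n\;\ge\;2+1+\binom d2+(d-1)\;=\;4d-5+\frac{d^2-7d+14}2\;>\;4d-5,
\]
a contradiction. In particular, $d\ge4$.

\subsection{}
Suppose $3\le b\le d-2$, so that $d\ge5$. With $s:=d+1-b$, the inequalities \eqref{key} give
\[
n\;\ge\; b+bs+s\;=\;4d-5+(b-3)(d-2-b).
\]
Hence equality holds everywhere. This means $a=b=b_2\in\{3,d-2\}$ and $V=A\cup F_1\cup F_2$.
The roles of $F_1$ and $F_2$ are now symmetric. With $R:=F_1\cap F_2$, we have $|F_i|=bs$ and
$|F_i\setminus R|=s$. By Lemma~\ref{outside}, no facet of $F_i$ omits fewer than $s$ vertices,
so $R$ is a facet of $F_i$.

The pencil $A$ has at least $bs>2s$ distinct neighbors outside $A$. Thus some $v\in R$ has a
neighbor in $A$. It also has neighbors $x_i\in F_i\setminus R$ for $i=1,2$ and at least $d-2$
neighbors in $R$. So its degree is at least $d+1$.

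If $b=3$, we apply Lemma~\ref{vertex} to all pencils containing $v$. Then $k_i\le2$ and
$\sum_ik_i\ge d+1$, and we get the contradiction
\[
n\;\ge\;1+\frac{d(d+1)}2\;=\;4d-5+\frac{(d-3)(d-4)}2\;>\;4d-5.
\]

Now let $b=d-2\ge4$, i.e.\ $s=3$. By Lemma~\ref{outside} for $F_i$, the vertex $x_i$ has at
least $b-1$ neighbors in $R$, and they lie with $x_i$ in a pencil $B_i$. As $a=b$, this pencil
consists of $x_i$ and exactly $b-1$ vertices of $R$, including $v$. In particular,
$B_1\neq B_2$, so $B_1\cap B_2=\{v\}$.

For $B_i\subseteq F_i$, equality holds in Lemma~\ref{count}(1). Thus $B_2$ is a clique, and $v$
has exactly two neighbors in $F_1\setminus B_1$. The $b-2$ vertices of
$(B_2\cap R)\setminus\{v\}$ are such neighbors. This leaves only $b=4$ and $d=6$. We apply
Lemma~\ref{vertex} to $B_1$, $B_2$, and the pencil containing the edge from $v$ to $A$. It gives
$n\ge1+\frac12(15+15+7)>19=4d-5$, again a contradiction.

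\subsection{}
We are left with $b=d-1\ge3$. Put $B_0:=A$, and choose a pencil $B_1$ with $|B_1\cap F_1|=d-1$.
By Lemma~\ref{basic}(2), some facet $G$ of $F_1$ is disjoint from $B_1$. If $G$ did not lie in a
pencil, then Lemma~\ref{count}(2) would give $|G|\ge2d-4$, and \eqref{key} would give
\[
n\;\ge\;(d-1)+(3d-5)+2\;=\;4d-4.
\]
So $G$ lies in a pencil $B_2$.

The sets $B_0$, $B_1\cap F_1$, and $G$ are disjoint, and each has at least $d-1$ elements. Hence
$U:=V\setminus(B_0\cup B_1\cup B_2)$ has at most $d-2$ elements. On the other hand, $U$ is
non-empty, and each of its vertices has at least $d-3$ neighbors in $U$. So all these estimates
are sharp:
\begin{itemize}
\item $a=d-1$, and $B_0,B_1,B_2$ are disjoint sets of size $d-1$;
\item $U$ is a clique of size $d-2$;
\item each $u\in U$ is simple and has exactly one neighbor $x_i(u)$ in each $B_i$.
\end{itemize}

\subsection{}\label{rest-5}
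Since $a=d-1$, no facet lies in a pencil. By Lemma~\ref{count}(2), every facet has at least
$2d-2$ vertices. Let $\{i,j,k\}=\{0,1,2\}$, and consider a facet disjoint from $B_k$. If it misses
$U$, then it equals $B_i\cup B_j$. If it contains some $u\in U$, then it contains all neighbors of
$u$ except $x_k(u)$. In that case it contains $U\cup x_i(U)\cup x_j(U)$ and is uniquely determined.
By hypothesis, both facets exist. We call them $G_k=B_i\cup B_j$ and $H_k$.

Each vertex of $G_k$ has at least $d-1$ neighbors in $G_k$. Hence $B_i$ and $B_j$ are cliques
joined by a perfect matching, and all vertices of $G_k$ are simple in $G_k$.

For $u\in U$, the $2$-face spanned by the edges from $u$ to $x_i(u)$ and $x_j(u)$ meets $G_k$ in a
proper face. So $x_i(u)$ and $x_j(u)$ are adjacent. Suppose that $x_i(u)=x_i(u')$ for some $i$ and
some $u\neq u'$. Then this holds for all $i$, and the three vertices $x_i(u)$ belong to the pencil
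containing $U$. That pencil would have at least $d+1>a$ elements. Thus the maps $x_i$ are
injective. Each $B_i$ has one vertex outside $x_i(U)$, and these three vertices are matched with
each other. This proves that the graph of $P$ is that of a grid with rows $B_0,B_1,B_2,U$.

It remains to check the rectangles. Let $u,u'$ lie in one row, and let $x,x'$ be the corresponding
vertices of another row. If $U$ is one of the two rows, we assume $u,u'\in U$. There is a face $K$,
contained in the union of the two rows, that contains $u,u',x$ and has $u$ as a simple vertex.
Indeed, take $K=G_k$ for the rows $B_i,B_j$, and $K=H_j\cap H_k$ for the rows $U,B_i$.

The edges $ux$ and $uu'$ span a $2$-face of $K$. Its boundary is a cycle without chords, and it is
not a triangle, since $x$ and $u'$ are not adjacent. So the vertex following $x,u,u'$ on this cycle
does not lie in the row of $u$. It must be $x'$, which is adjacent to $x$. Thus the rectangle is a
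$2$-face, and Proposition~\ref{grid} is proved.

\section{The dimension of the cone of summands}\label{dimension}

\begin{theorem}\label{main}
Let $P$ be a polytope of dimension $d\ge3$ with at most $4d-5$ vertices.
\begin{enumerate}
\item $P$ is decomposable if and only if it has a matching cut, a Shephard facet, a trisection, or a
grid.
\item $\rho(P)\le3$, with equality if and only if $P$ has at least two matching cuts.
\end{enumerate}
In particular, all polytopes combinatorially equivalent to $P$ have the same value of $\rho$.
\end{theorem}

\begin{proof}
(1) One direction is Proposition~\ref{suff}. For the other, take a non-trivial line system. If some
pencil is disjoint from only one facet, then this is a Shephard facet by Lemma~\ref{basic}(3). If $V$
is a union of at most three pencils, then Proposition~\ref{cover} applies. In view of
Lemma~\ref{basic}(2), all other cases are covered by Proposition~\ref{grid}.

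(2) We may assume that $P$ is decomposable. For $S\subseteq V$, the line systems whose lines $\ell_v$,
$v\in S$, have a common point form a linear subspace of $\CL(P)$. Choose $\ell$ outside those of these
finitely many subspaces that are proper. Then $\ell$ is non-trivial, and the lines indexed by a pencil of
$\ell$ have a common point in \emph{every} line system. We go through the three cases of (1) for this
$\ell$.

If a pencil $A$ is disjoint from only one facet $F$, we translate each line system so that the lines of
$A$ pass through $0$. By \eqref{support}, it is then determined by the number $h_F$. Hence $\rho(P)=2$. If
$P$ has a grid, then $\rho(P)=2$ as well.

Otherwise, $V$ is a union of two or three pencils $A_i$; take as few as possible. Choose a partition of $V$
into sets $V_i\subseteq A_i$. Every line system is determined by the common points $p_i$ of the lines of
$A_i$. If there are at least two edges between $V_i$ and $V_j$, then $p_i-p_j$ is confined to a fixed
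one-dimensional space $\R c_{ij}$. Since at least three edges leave each part, this gives $\rho(P)=2$ in the
case of two pencils. In the case of three, it applies to at least two pairs $\{i,j\}$. After renumbering, we
obtain an injection
\[
\CL(P)/W\;\hookrightarrow\;\R c_{01}\oplus\R c_{02},\qquad
(p_0,p_1,p_2)\mapsto(p_0-p_1,\,p_0-p_2).
\]
Thus $\rho(P)\le3$.

If $\rho(P)=3$, then this map is bijective, and the two coordinate axes give line systems that are independent
modulo $W$. For each of them, $V$ is a union of two pencils, and these form a matching cut by
Proposition~\ref{cover}(1). The two cuts are different, because a cut determines its center, and hence such a
line system, up to scaling and translation.

Conversely, consider the line system built from a matching cut $X\sqcup Y$ in (\ref{suff-a}). By
Proposition~\ref{cover}(1), $X$ and $Y$ are pencils. They have at least three elements, while any other pencil
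meets each of them in at most one vertex. So the cut can be recovered from the pencils, and these do not change
under scaling and translation. Two different cuts therefore give independent elements of $\CL(P)/W$, i.e.\
$\rho(P)\ge3$.
\end{proof}

\begin{remark}
If $P$ is a lattice polytope, then $\rho(P)$ is the Picard number of the associated toric variety. Thus a
projective toric variety of dimension $d\ge3$ with at most $4d-5$ torus fixed points has Picard number at most
three, and this number is determined by the combinatorial type of the fan.
\end{remark}

\section{Examples}

\subsection{}
For $d\ge4$, all four patterns occur in our range. The prism $\Delta_1\times\Delta_{d-1}$ has a matching cut. The
three copies of $\Delta_{d-2}$ in $\Delta_2\times\Delta_{d-2}$ form a trisection. All facets of
$\Delta_3\times\Delta_{d-3}$ are Shephard facets.

To obtain a grid, let $K\subseteq\R^3$ be a triangular prism with a flat tetrahedron stacked on its top, and let
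$f$ be the height above the bottom triangle. Then the iterated wedge
\[
\{(x,y)\in K\times\R_{\ge0}^{d-3}\mid y_1+\dots+y_{d-3}\le f(x)\}
\]
has a grid. Its columns are the $d-2$ copies of the tetrahedron and the bottom triangle.

The value $\rho=3$ is attained by a simplex truncated at two vertices. It has $3d-1$ vertices, and each of the two
new facets is one side of a matching cut.

\subsection{}
Finally, we show what goes wrong with $4d-4$ vertices. The following is a variant of the constructions in
\cite[Sect.~2]{WY1}.

Let $d\ge3$ and $S:=\Delta_{d-2}\times[0,1]\subseteq\R^{d-2}\times\R$. Choose generic heights $h(x,y)>0$ for the
$2d-2$ vertices $(x,y)$ of $S$. Let $P_\varepsilon\subseteq\R^d$ be the convex hull of the $4d-4$ points
\[
\bigl(x,\;y\,(1+\varepsilon z),\;z\bigr)\qquad\text{with } z=\pm h(x,y).
\]
All these points are vertices of $P_0$. The facets of $P_0$ are the vertical ones over the facets of $S$, together
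with upper and lower simplices that project to a triangulation of $S$.

For small $\varepsilon$, all these vertex sets still form facets. This is clear for the simplices. Among the
vertical hyperplanes, only $y=1$ has to be changed, namely into $y=1+\varepsilon z$. No new facets appear, since by
continuity the vertex set of a facet of $P_\varepsilon$ is contained in that of a facet of $P_0$. So $P_\varepsilon$
is combinatorially equivalent to $P_0$.

The upper vertices $X$ and the lower vertices $Y$ form a matching cut with $2d-2$ edges, one more than
(\ref{suff-a}) allows. In $P_0$, these edges are parallel. Hence $P_0$ is decomposable by (\ref{build}).

Now let $\varepsilon\neq0$, and suppose that $P_\varepsilon$ has a non-trivial line system. Adjacent upper simplices
share $d-1\ge2$ vertices, so $X$ lies in a pencil. The same holds for $Y$, and the difference of the two apexes is a
center of the edges of the cut. However, the $d-1\ge2$ edges over $y=0$ have the direction $(0,0,1)$, so their only
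common point is the corresponding point at infinity. The edges over $y=1$ have the direction $(0,\varepsilon,1)$ and
miss that point. Thus $P_\varepsilon$ is indecomposable, and the bound $4d-5$ in Theorem~\ref{main} cannot be raised.

\end{document}
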